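\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\mult}{\mathrm{mult}}

\title{Generators for the Fukaya category of a symplectic Mori fibration}
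\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Fukaya category of a class of symplectic fibrations with small monotone fibers. The class contains every projective bundle, split or not, over a toric Fano manifold. We show that one fibered Lagrangian torus, with finitely many Maurer-Cartan solutions, split-generates. The category is a sum of categories of matrix factorizations of a potential whose two leading orders are read off from the base and the fiber. The total spaces are in general neither toric nor Fano, and nothing excludes disks of negative Maslov index. We handle these by a theorem on Lagrangian tori in arbitrary closed symplectic manifolds, which lifts isolated solutions of the leading order critical point equations to unobstructed branes with non-zero Floer cohomology.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

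The Fukaya category records the Lagrangians of a symplectic manifold together with the holomorphic disks that they bound. It is known for few closed manifolds, and in most of those cases a torus action or a sign condition on the first Chern class keeps the disks under control. For a fiber bundle one would like to compute it from the base and the fiber, as one does for cohomology. The question has a particular interest because Mori fibrations are the end products of the minimal model program, which Gonz\'alez-Woodward \cite{GW} and Charest-Woodward \cite{CW} propose to use as a source of generators.

Schultz \cite{Sch1} constructed a Leray-Serre spectral sequence for the Floer cohomology of a fibered Lagrangian, and deduced that this cohomology vanishes when that of the fiber does. He assumes that the weak Maurer-Cartan equation has a solution, and he raises the prospect of describing the whole Fukaya category of a fibration. In this paper we give such a description for a class of fibrations that includes all projective bundles over toric Fano manifolds. We produce the Maurer-Cartan solutions, show that the resulting branes split-generate, and identify the category.

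Let
$$(F,\omega_F)\rightarrow E\xrightarrow{\pi}(B,\omega_B)$$
be a bundle of closed connected manifolds with structure group $\Ham(F,\omega_F)$, where $[\omega_F]=c_1(F)$ and $[\omega_B]=c_1(B)$. Write $c_1^v$ for the first Chern class of the vertical tangent bundle. We use the \emph{weak coupling forms}
\begin{equation}\label{wcf}
\omega_K=\tau+K\pi^*\omega_B,\qquad K\gg 1,
\end{equation}
where $\tau$ is a closed two-form in the class $c_1^v$ that restricts to $\omega_F$ on each fiber. A Lagrangian in $F$ or $B$ is called \emph{monotone} if the area of every disk is half of its Maslov index $\mu$. Tori always carry the spin structure of a translation invariant framing.

\begin{definition}\label{abeliandef}
Let $L_F\subset F$ and $L_B\subset B$ be monotone Lagrangian tori. The fibration is \emph{abelian along the disks} if the following hold.
\begin{enumerate}
\item $F$ is a Fano manifold with K\"ahler form $\omega_F$. A torus $\T$ acts on $F$ by holomorphic isometries, preserves $L_F$, and acts on $L_F$ by translations.
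\item There is a compatible almost complex structure $J_B$ on $B$ for which the Maslov index two disks on $L_B$ are regular and no sphere of Chern number one meets $L_B$. Let $\Sigma$ be the union of $L_B$ and these disks.
\item Over some neighborhood $U$ of $\Sigma$ we have $E|_U\cong P\times_\T F$, where $P\to U$ is a principal $\T$-bundle that is trivialized near $L_B$.
\end{enumerate}
\end{definition}

Nothing is required outside of $U$. The trivialization defines a fibered torus
$$L=L_B\times L_F\subset E,$$
whose dimension we denote by $n$. Rank one local systems on $L$ are pairs $\rho=(x,y)$ with $x\in H^1(L_B;\C^\times)$ and $y\in H^1(L_F;\C^\times)$.

Let $W_F(y)$ be the disk potential of $L_F$. Given a disk $u_B$ in $U$ with boundary on $L_B$, trivialize $u_B^*P$. A constant section of $u_B^*E$ with value in $L_F$ then has boundary class $(\partial u_B,\gamma(u_B))$ for some $\gamma(u_B)\in H_1(L_F)$. The \emph{twisted potential} of the base is
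$$W_B(x;y)=\sum_{u_B}\varepsilon(u_B)\,x^{\partial u_B}\,y^{\gamma(u_B)},$$
where the sum is over the Maslov index two disks through a generic point of $L_B$ and $\varepsilon=\pm1$ is the orientation sign. The branes will come from solutions of
\begin{equation}\label{leadingintro}
\frac{\partial W_F}{\partial y}(y)=0,\qquad \frac{\partial W_B}{\partial x}(x;y)=0.
\end{equation}
We write $\mult(\rho)$ for the multiplicity of an isolated solution $\rho$.

Our coefficients lie in the Novikov field
$$\Lambda=\Big\{\sum_j a_jt^{\lambda_j}: a_j\in\C,\ \lambda_j\in\R,\ \lambda_j\to\infty\Big\}.$$
The conditions $\lambda_j\geq0$ and $\lambda_j>0$ define $\Lambda_0$ and $\Lambda_+$. For a complex vector space $N$, we write $N\hot\Lambda_0$ and $N\hot\Lambda_+$ for the corresponding series with $a_j\in N$. Put
$$R=\C[[v_1,\dots,v_n]]\hot\Lambda_0 .$$
If $W\in R$ has a critical point $p\in\Lambda_+^n$, then $\Jac_p$ denotes the Milnor algebra of $W$ at $p$, and $\MF_p$ denotes the category of matrix factorizations of $W-W(p)$ over $\Lambda[[v-p]]$. Finally, $D^\pi\Fuk(E)_w$ is the split-closed derived Fukaya category of branes with potential value $w$.

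\begin{theorem}\label{main}
Suppose that $E$ is abelian along the disks. There are a form $\tau$ and a constant $C>0$ such that, for all $K>\max(1,2C)$, the form $\omega_K$ is symplectic, $L$ is Lagrangian, and the following hold.
\begin{enumerate}
\item (Maurer-Cartan solutions) For each isolated solution $\rho$ of \eqref{leadingintro} there is a series $W_\rho\in R$ with
$$W_\rho(v)\equiv\big(t\,W_F+t^K\,W_B\big)(\rho e^v)\mod t^{2(K-C)}.$$
Its critical points $p\in\Lambda_+^n$ satisfy $\sum_p\dim\Jac_p=\mult(\rho)$. Each of them determines a brane $L_p$ supported on $L$, with potential value $W_\rho(p)$ and $HF(L_p,L_p)\cong H^*(L;\Lambda)$. In particular $L$ is not Hamiltonian displaceable.
\item (Generation) If $\sum_\rho\mult(\rho)\geq\dim H^*(E;\C)$, then the branes $L_p$ split-generate the Fukaya category of $(E,\omega_K)$, and
$$D^\pi\Fuk(E)_w\simeq\bigoplus_{(\rho,p):\,W_\rho(p)=w}\MF_p,\qquad QH^*(E;\Lambda)\cong\prod_{(\rho,p)}\Jac_p.$$
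\end{enumerate}
\end{theorem}

Over a toric Fano base, the hypotheses reduce to a condition on the two-skeleton.

\begin{corollary}\label{toriccor}
Let $B$ be a toric Fano manifold. Let $F$ be either a toric Fano manifold with its big torus $\T$, or a Grassmannian $Gr(k,r)$ with $r$ prime and $\T\subset PU(r)$ a maximal torus. Let $E\to B$ be any Hamiltonian fibration with fiber $F$ such that the clutching map $\pi_2(B)\to\pi_1(\Ham(F))$ takes values in the image of $\pi_1(\T)$. Then $E$ is abelian along the disks, and both conclusions of Theorem \ref{main} hold.
\end{corollary}

The condition on clutching loops is automatic if the structure group is a compact connected group whose maximal torus lies in $\T$. It also holds whenever $E$ is trivial over the two-skeleton.

We now comment on the proof. Over a curve of large degree in $B$, the holomorphic type of the fibration can jump, and sections can have very negative vertical index. The torus $L$ may therefore bound disks of non-positive Maslov index, which contribute obstruction classes in $H^{>0}(L)$. There is no symmetry to cancel them. We do not count these disks, and we show only that their area is at least $2(K-C)$. The rest follows from a statement that makes no reference to a fibration.

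\begin{theorem}[Theorems \ref{branes} and \ref{generation}]\label{toriintro}
Let $L$ be a Lagrangian torus in a closed symplectic manifold $X$. Suppose that all non-constant stable disks of area less than $\kappa$ have Maslov index at least two. Let $W^{<\kappa}$ be their potential, and suppose that in some basis of $H^1(L;\C)$ its partial derivatives have leading terms $t^{h_i}f_i$ with $h_i<\kappa$. Then the isolated solutions of $f_1=\dots=f_n=0$ give branes as in Theorem \ref{main}(1), whatever the disks of larger area may be. If their multiplicities add up to $\dim H^*(X;\C)$, these branes split-generate.
\end{theorem}

The threshold $\kappa>\max h_i$ is what makes the application possible. In the base directions the Hessian of the potential has size $t^K$. A direct Newton iteration for the bounding cochain would need errors smaller than $t^{2K}$, and the geometry gives only $t^{2(K-C)}$. Working with polyvector fields, we divide by $t^K$ only once.

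\begin{remark}
The closest earlier work is the following.

In the sequel \cite{Sch2} to \cite{Sch1}, Schultz lifts disks from the base, computes a leading order potential for product Lagrangians, and gives unobstructedness criteria and examples of Floer non-trivial tori. Section \ref{disksection} is an abelian version of his lifting procedure. What is new here is the generation theorem, the identification of the category, and Theorem \ref{toriintro}.

The equations $f_i=0$ are modelled on the leading term equation of Fukaya-Oh-Ohta-Ono \cite{FOOO2}. Their theory concerns toric fibers, where the torus action forces unobstructedness. The removal of higher polyvector fields by Kontsevich formality and exactness of a Koszul complex is due to Seidel \cite{Sei} and Efimov \cite{Efi}, who applied it to curves. We add control of the Novikov valuations. The passage from smoothness to generation is the argument of Ganatra \cite{Gan} and Sanda \cite{San}.

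Other generation theorems in this direction concern free Lagrangian orbits in monotone manifolds (Evans-Lekili \cite{EL}) and blow-ups at points (Venugopalan-Woodward-Xu \cite{VWX}). We know of none that applies to a general non-split projective bundle, even over $\CP^2$.
\end{remark}

\subsection{Example: Projective bundles}
Let $B$ be a toric Fano manifold with rays $\nu_i$ and toric divisors $D_i$. Let $\mathcal V\to B$ be any smooth complex vector bundle of rank $r\geq2$, with $c_1(\mathcal V)=\sum a_i[D_i]$. It need not split or admit a holomorphic structure. Let $E=\mathbb P(\mathcal V)$ be the bundle of lines. Typically $E$ is not toric. For instance, if $B=\CP^2$, $r=2$ and $c_1^2-4c_2$ is not a square, then the quadratic relation in $H^*(E;\mathbb Q)$ does not factor.

\begin{proposition}\label{projective}
For $K\gg1$, the Fukaya category of $(\mathbb P(\mathcal V),\omega_K)$ is described by Theorem \ref{main}(2), with leading potential
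$$t\,(y_1+\dots+y_r)+t^K\sum_i x^{\nu_i}y_1^{-a_i},\qquad y_1\cdots y_r=1.$$
The solutions of \eqref{leadingintro} are the points with $y_1=\dots=y_r=\zeta$, where $\zeta^r=1$ and $x$ is a critical point of $\sum_i\zeta^{-a_i}x^{\nu_i}$.

If $B=\CP^\ell$, then $QH^*(E;\Lambda)$ is semisimple, and $\bigoplus_wD^\pi\Fuk(E)_w$ is the sum of $r(\ell+1)$ copies of the derived category of a Clifford algebra on $\ell+r-1$ generators.
\end{proposition}

Thus the category has one part for each $r$-th root of unity, governed by the mirror of $B$ with a $B$-field proportional to $c_1(\mathcal V)$. For toric Fano bases, this is an open string counterpart of the decomposition of $QH^*(\mathbb P(\mathcal V))$ proved by Iritani-Koto \cite{IK}. The proof appears at the end of section \ref{generationsection}.

\subsection{Outline}
In section \ref{fibrationsection} we construct the coupling form and verify Definition \ref{abeliandef} over a toric base.\\
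Section \ref{algebrasection} states the results that we import, including the analytic foundations.\\
Section \ref{disksection} classifies the disks of low energy in $E$.\\
Section \ref{mcsection} solves the Maurer-Cartan equation for a general torus.\\
Section \ref{generationsection} proves generation and the results stated above.\\
Section \ref{invariancesection} discusses the dependence on choices and the limits of the method.

\section{Symplectic fibrations}\label{fibrationsection}

Assume that $E$ is abelian along the disks. A Fano manifold is simply connected, so the action of $\T$ on $F$ is Hamiltonian. The moment map is constant on the invariant Lagrangian $L_F$, and we normalize it to be a map $\phi$ that vanishes there. A connection $\nabla$ on $P$, together with $\phi$, defines a closed coupling form $\tau_\nabla$ on $P\times_\T F$ \cite{GLS}. This form vanishes on $P\times_\T L_F$.

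\begin{lemma}\label{classlemma}
The class of $\tau_\nabla$ in $H^2(P\times_\T F,\,P\times_\T L_F;\R)$ is half of the vertical Maslov class. In particular its absolute class is $c_1^v$.
\end{lemma}

\begin{proof}
The two relative classes are pulled back from $H^2_\T(F,L_F;\R)$. They come from the equivariant form $\omega_F-\phi$ and from half of the equivariant Maslov class. Since $F$ is simply connected, disks generate $H_2(F,L_F)$, so by monotonicity these two classes have the same image in $H^2(F,L_F;\R)$. We have $H^0(F,L_F;\R)=H^1(F,L_F;\R)=0$. The Serre spectral sequence of the Borel construction therefore shows that $H^2_\T(F,L_F;\R)\to H^2(F,L_F;\R)$ is injective.
\end{proof}

The set $\Sigma$ is compact, by Gromov compactness and Definition \ref{abeliandef}(2). Choose $\nabla$ to be the product connection near $L_B$.

\begin{lemma}\label{formlemma}
There is a form $\tau$ as in \eqref{wcf} that equals $\tau_\nabla$ over a neighborhood $U'$ of $\Sigma$. For this choice, $\omega_K$ vanishes on $L$.
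\end{lemma}

\begin{proof}
The class $c_1^v$ restricts to $[\omega_F]$. By Thurston's construction \cite[Ch.~6]{MS}, it has a representative $\tau_0$ that restricts to $\omega_F$ on every fiber. By Lemma \ref{classlemma}, $\tau_\nabla-\tau_0=d\eta$ over $U$. Let $\chi$ be a function on $B$ that is supported in $U$ and equals $1$ near $\Sigma$. Put
$$\tau=\tau_0+d(\pi^*\chi\cdot\eta).$$
The correction vanishes on each fiber, because $\pi^*\chi$ is constant there and $d\eta$ restricts to zero. Near $L_B$ the form $\omega_K$ is the product form $K\omega_B+\omega_F$.
\end{proof}

Next we show that a toric base imposes no condition beyond its two-skeleton.

\begin{lemma}\label{toriclemma}
Let $B$ be a toric Fano manifold with its standard complex structure, and let $L_B$ be the monotone toric fiber.
\begin{enumerate}
\item Condition (2) of Definition \ref{abeliandef} holds.
\item There is a neighborhood $U$ of $\Sigma$ whose inclusion into $B$ is homotopic to a map into a wedge of two-spheres in $B$ that sends $L_B$ to the base point.
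\item If the clutching map of $E$ takes values in the image of $\pi_1(\T)$, then condition (3) of Definition \ref{abeliandef} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cho-Oh \cite{CO}, the Maslov index two disks are regular, and through each point of $L_B$ there is exactly one for each ray $\nu_i$. It has boundary $\nu_i$ and sign $+1$, and it meets the toric boundary only in the open orbit of $D_i$. A sphere that meets $L_B$ has intersection numbers $k_i\geq0$ with the $D_i$. They satisfy $\sum k_i\nu_i=0$, so its Chern number $\sum k_i$ is not $1$. This proves (1).

Write $B=(\Delta\times T_B)/\!\sim$, where $\Delta$ is the moment polytope and $T_B$ is the big torus of $B$. Then $\Sigma$ is the preimage of a star-shaped graph $\Gamma\subset\Delta$, with one edge running from the center to the interior of each facet. Choose a map from $\Gamma$ to the one-skeleton of $\Delta$ that sends the center to a vertex and each endpoint to a vertex of its own facet. The straight line homotopy from the inclusion to this map keeps each endpoint in its facet. Its product with the identity of $T_B$ therefore descends to a homotopy of $\Sigma$ in $B$. At the end of the homotopy, $L_B$ maps to a point and $\Sigma$ maps to the union of the toric curves, which is a two-dimensional complex.

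Now $B$ has a cell structure with only even cells, so its two-skeleton is a wedge of spheres. Apply cellular approximation, and take for $U$ a neighborhood that deforms onto $\Sigma$. This proves (2).

Under the hypothesis of (3), the structure group of $E$ reduces to $\T$ over the wedge of spheres. Pull this reduction back by the map in (2). The resulting bundle is trivial over $L_B$, hence near $L_B$.
\end{proof}

\section{The $A_\infty$-algebra of a torus}\label{algebrasection}

This section collects the results that we use without proof. Let $L$ be a Lagrangian $n$-torus in a closed symplectic manifold $(X,\omega)$, and let $J$ be a tame almost complex structure. Put $V=H^1(L;\C)$ and $A=\bigwedge V=H^*(L;\C)$.

Let $\g^j$ be the space of normalized Hochschild cochains of $A$ of degree $j$. An element is a sequence $c=(c_k)_{k\geq0}$ of maps $c_k:A^{\otimes k}\to A$ of degree $j-k$ that vanish when some input is $1$. After a shift, $\g=\bigoplus_j\g^j$ is a differential graded Lie algebra. Its Maurer-Cartan elements in $\g^{even}\hot\Lambda_+$ are the strictly unital, curved, $\Z/2$-graded $A_\infty$-deformations $(m_k)$ of $A$.

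A \emph{weak bounding cochain} for such a deformation is an element $b\in A^{odd}\otimes\Lambda_+$ with $\sum_km_k(b,\dots,b)=w\cdot1$. The scalar $w$ is its \emph{potential value}. A gauge transformation by an element of $\g^{odd}\hot\Lambda_+$ is a unital curved $A_\infty$-isomorphism. It identifies the categories of weak bounding cochains of the two deformations and preserves potential values.

We call $J$ \emph{positive below $\kappa$} if every non-constant stable disk of area less than $\kappa$ has Maslov index at least two.

\begin{theorem}[Fukaya-Oh-Ohta-Ono \cite{FOOO1}, Fukaya \cite{Fuk}]\label{foundations}
There are cochains $m_\beta\in\g^{2-\mu(\beta)}$, indexed by the sums $\beta$ of classes of non-constant stable disks, with the following properties.
\begin{enumerate}
\item For each $\rho\in H^1(L;\C^\times)$, the series
$$\alpha_\rho=\sum_\beta t^{\omega(\beta)}\rho^{\partial\beta}\,m_\beta$$
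is a Maurer-Cartan element. It defines the Fukaya algebra of $(L,\rho)$, whose homotopy type does not depend on $J$ or on the auxiliary choices.
\item If $J$ is positive below $\kappa$, $\mu(\beta)=2$ and $\omega(\beta)<\kappa$, then
$$\sum_k m_{\beta,k}(v,\dots,v)=n_\beta\,e^{\langle v,\partial\beta\rangle}\cdot1,\qquad v\in V.$$
The number $n_\beta$ is unchanged by small perturbations of $J$. It is the signed count of disks through a point of $L$, whenever the stable disks through that point are smooth and cut out transversely.
\end{enumerate}
\end{theorem}

Here we use the canonical model for a flat metric on $L$. Products of harmonic forms are then harmonic, so the energy zero part is just the exterior product. Part (2) is the divisor axiom, for a class that admits no disk bubbling. When $J$ is positive below $\kappa$ we put
$$W^{<\kappa}(z)=\sum_{\mu(\beta)=2,\ \omega(\beta)<\kappa}n_\beta\,t^{\omega(\beta)}z^{\partial\beta},\qquad z\in H^1(L;\C^\times).$$
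A \emph{brane} on $L$ is a local system $\rho$ with a weak bounding cochain for $\alpha_\rho$.

Let $\p^j=\C[[V]]\otimes\bigwedge^jV$ be the space of formal polyvector fields of degree $j$ on $V$. We give $\p$ the Schouten bracket and the zero differential. For a function $W$, the operator $[W,\cdot]$ is contraction with $dW$, up to sign.

\begin{theorem}[Kontsevich \cite{Kon}; see \cite{CF,Sei} for exterior algebras]\label{formality}
There are $L_\infty$-quasi-isomorphisms $\Phi:\g\to\p$ and $\Psi:\p\to\g$ with
$$\Phi_1(c)(v)=\sum_kc_k(v,\dots,v),\qquad\Phi_1\Psi_1=\mathrm{id}.$$
Their $r$-th components take inputs of degrees $j_1,\dots,j_r$ to degree $\sum j_i+2-2r$.
\end{theorem}

By the Goldman-Millson theorem \cite{DR}, the map
$$\Phi_*\alpha=\sum_{r\geq1}\frac1{r!}\Phi_r(\alpha,\dots,\alpha)$$
is a bijection on gauge classes of Maurer-Cartan elements with coefficients in $\Lambda_+$. To pass from the $\Z/2$-graded setting to the graded one, adjoin an invertible variable of degree two.

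\begin{theorem}[J.~Smith \cite{Smi}, Dyckerhoff \cite{Dyc}, Polishchuk-Vaintrob \cite{PV}]\label{mf}
Let $\mathcal A$ be a strictly unital $A_\infty$-structure on $A\otimes\Lambda$ with $m_0=m_1=0$, which differs from the exterior product by cochains of even degrees $j\leq0$. Define a formal function $Z$ by $Z(v)\cdot 1=\sum_km_k(v,\dots,v)$. Then $\mathcal A$ is quasi-isomorphic to the endomorphism algebra of the stabilized residue field in the category of matrix factorizations of $Z$.

If the origin is an isolated critical point of $Z$, then this object split-generates, and the category is smooth, proper and split-closed. Its Hochschild cohomology is the Milnor algebra of $Z$. Its Hochschild homology has the same dimension and a non-degenerate Mukai pairing.
\end{theorem}

\begin{theorem}[Abouzaid-Fukaya-Oh-Ohta-Ono \cite{AFOOO}]\label{afooo}
Take a finite set of branes in $X$, and let $\mathcal L_w$ be the full subcategory of those with potential value $w$. There are mutually dual maps
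$$CO:QH^*(X;\Lambda)\to\prod_wHH^*(\mathcal L_w),\qquad OC:\bigoplus_wHH_*(\mathcal L_w)\to QH^*(X;\Lambda).$$
The map $CO$ is a unital ring homomorphism. Up to sign, $OC$ takes the direct sum of the Mukai pairings to the Poincar\'e pairing (the Cardy relation). If $CO$ is injective, then every brane in $X$ is split-generated by the given ones.
\end{theorem}

\section{Disks of low energy}\label{disksection}

We return to the fibration, with $\tau$ as in Lemma \ref{formlemma}. Let $H\subset TE$ be the $\tau$-orthogonal complement of the fibers. Choose a compatible complex structure on the vertical tangent bundle that equals the complex structure of $F$ over a neighborhood of $\Sigma$. Let $J$ be its direct sum with the lift of $J_B$ to $H$. Then $\pi$ is holomorphic.

By compactness, there is a $C>0$ with
$$|\tau(\xi,J\xi)|\leq C\,\omega_B(\pi_*\xi,J_B\pi_*\xi)\qquad\text{for all }\xi\in H.$$
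For $K>C$ the form $\omega_K$ therefore tames $J$, and every stable disk $u$ satisfies
\begin{equation}\label{energy}
\omega_K(u)\geq(K-C)\,\omega_B(\pi\circ u).
\end{equation}
Assume that $K>\max(1,2C)$, and put $\kappa=2(K-C)$. Then $1<K<\kappa$.

\begin{lemma}\label{liftlemma}
Let $u_B$ be a Maslov index two disk on $L_B$. The holomorphic lifts $u$ of $u_B$ with boundary on $L$ are in bijection with the holomorphic maps $u_F:(D,\partial D)\to(F,L_F)$, and
$$\mu(u)=2+\mu(u_F),\qquad\omega_K(u)=K+\tfrac12\mu(u_F),\qquad\partial u=(\partial u_B,\ \gamma(u_B)+\partial u_F).$$
If $u_F$ is constant, then $u$ is regular and has the same sign as $u_B$.
\end{lemma}

\begin{proof}
The disk lies in $\Sigma$, so $u_B^*E=u_B^*P\times_\T F$. Trivialize $u_B^*P$. The connection becomes a one-form on $D$ with values in the Lie algebra of $\T$. By solving a Dirichlet problem, write it as $d\psi_1+*d\psi_2$ with $\psi_2|_{\partial D}=0$.

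The complexified torus acts holomorphically on $F$. With the appropriate sign, the gauge transformation $\exp(\psi_1\pm i\psi_2)$ turns the equation for a holomorphic section into $\bar\partial u_F=0$. Along $\partial D$ this transformation takes values in $\T$, so it preserves the boundary condition $L_F$. This gives the bijection and the formulas for $\mu(u)$ and $\partial u$. The formula for the area follows from Lemma \ref{classlemma}.

Suppose that $u_F$ is the constant map to a point $q$. The linearized operator of $u$ is an extension of that of $u_B$ by the standard operator on the trivial pair $(T_qF,T_qL_F)$. Both are surjective, and the kernel of the second is $T_qL_F$. Since $\T$ acts on $L_F$ by translations, the framing of $L_F$ is constant along $\partial D$ in our trivialization. So the second operator contributes the sign $+1$.
\end{proof}

\begin{proposition}\label{lowenergy}
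The structure $J$ is positive below $\kappa$, and
$$W^{<\kappa}(x,y)=t\,W_F(y)+t^K\,W_B(x;y).$$
\end{proposition}

\begin{proof}
Let $u$ be a non-constant stable disk of area less than $\kappa$. The area of $\pi\circ u$ is an integer, and by \eqref{energy} it is $0$ or $1$. Any non-constant component that lies in a fiber has Maslov index at least two, by monotonicity.

If the area of $\pi\circ u$ is $0$, then $u$ lies in one fiber over $L_B$. So $\mu(u)\geq2$, and $\omega_K(u)=1$ in the case of equality.

If the area is $1$, then exactly one component has non-constant projection. Suppose that it is a sphere. The other components project to points, so its projection is a sphere of Chern number one that meets $L_B$. This is excluded. Hence the component lies over a Maslov index two disk, and Lemma \ref{liftlemma} applies. We get $\mu(u)\geq2$, with equality only if $u$ is a smooth lift with $u_F$ constant. This proves positivity.

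Now count disks through a generic point $(q_B,q_F)\in L$. Each Maslov index two disk through $q_B$ has exactly one lift with $u_F$ constant through this point. By Lemma \ref{liftlemma} these lifts contribute $t^KW_B$.

For the classes of area $1$, Theorem \ref{foundations}(2) allows us to perturb the vertical complex structure so that it is generic on the fiber over $q_B$. The disks in these classes through $(q_B,q_F)$ are the Maslov index two disks of $(F,L_F)$ through $q_F$. They are regular in $E$, since the horizontal operator is the standard one on a trivial pair. They contribute $tW_F$.
\end{proof}

\section{Maurer-Cartan solutions}\label{mcsection}

In this section $L\subset X$ is any Lagrangian torus, and $J$ is positive below $\kappa$. Let $\theta_1,\dots,\theta_n$ be a basis of $V$. Let $v_i$ be the associated coordinates, and let $\partial_i$ be the associated invariant vector fields on $H^1(L;\C^\times)$. We assume that
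\begin{equation}\label{leading}
\partial_iW^{<\kappa}=t^{h_i}\big(f_i+\text{terms with positive powers of }t\big),\qquad 0<h_i<\kappa,
\end{equation}
where the $f_i$ are Laurent polynomials over $\C$. Order the basis so that $h_1\leq\dots\leq h_n$. The \emph{leading equations} are $f_1=\dots=f_n=0$.

\begin{theorem}\label{branes}
Let $\rho$ be an isolated solution of the leading equations, of multiplicity $\mult(\rho)$. There is a series $W\in R$ with $W(v)\equiv W^{<\kappa}(\rho e^v)$ modulo $t^\kappa$ such that the following hold.
\begin{enumerate}
\item The critical points $p\in\Lambda_+^n$ of $W$ are isolated, and $\sum_p\dim\Jac_p=\mult(\rho)$.
\item Each $p$ determines a brane $L_p$ with local system $\rho$ and potential value $W(p)$. Its Floer algebra is quasi-isomorphic to the endomorphism algebra of the stabilized residue field in $\MF_p$, and $HF(L_p,L_p)\cong H^*(L;\Lambda)$.
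\item If $p\neq p'$ and $W(p)=W(p')$, then $HF(L_p,L_{p'})=0$.
\end{enumerate}
\end{theorem}

\subsection{A Koszul complex}
We first bound the torsion in the Koszul complex of the potential.

\begin{lemma}\label{koszul}
Let $\bar g_1,\dots,\bar g_n$ be a system of parameters of $\C[[v]]$, generating an ideal of colength $M$. Let $g_i\in R$ satisfy $g_i\equiv\bar g_i$ modulo $t^\delta$ for some $\delta>0$, and let $0<h_1\leq\dots\leq h_n$.
\begin{enumerate}
\item The module $R/(g_1,\dots,g_{k-1})$ has no $t$-torsion, and $g_k$ is not a zero divisor on it. The module $Q=R/(g_1,\dots,g_n)$ is free of rank $M$ over $\Lambda_0$.
\item Let $\iota$ be the odd derivation of $R\otimes\bigwedge V$ with $\iota\theta_i=t^{h_i}g_i$. If $\sigma$ has positive degree and $\iota\sigma=0$, then $t^{h_n}\sigma$ is in the image of $\iota$.
\item We have
$$Q\otimes_{\Lambda_0}\Lambda\cong\prod_p\Lambda[[v-p]]/(g_1,\dots,g_n),$$
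where $p$ runs over the common zeros of the $g_i$ in $\Lambda_+^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $\bar g_1,\dots,\bar g_k$ is regular. So its Koszul complex has a $\C$-linear contraction onto $\bar Q_k=\C[[v]]/(\bar g_1,\dots,\bar g_k)$, placed in degree zero. Extend the contraction to series in $t$. The Koszul differential of $g_1,\dots,g_k$ differs from that of $\bar g_1,\dots,\bar g_k$ by an operator divisible by $t^\delta$. The perturbation lemma therefore contracts the Koszul complex of $g_1,\dots,g_k$ onto $\bar Q_k\hot\Lambda_0$.

This gives the statements on torsion and rank. The vanishing of the first homology says that $g_k$ is not a zero divisor modulo $g_1,\dots,g_{k-1}$. We also see that $Q$ is spanned by finitely many monomials.

(2) Let $\mathcal K_k$ be the subcomplex generated by $\theta_1,\dots,\theta_k$. We show by induction that $t^{h_k}$ kills its homology in positive degrees. For $k=0$ there is nothing to prove.

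Write a cycle of positive degree as $\sigma=\sigma'+\theta_k\wedge\sigma''$ with $\sigma',\sigma''\in\mathcal K_{k-1}$. Then
$$\iota\sigma''=0,\qquad\iota\sigma'=-t^{h_k}g_k\sigma''.$$
We claim that $t^{h_k}\sigma''=\iota\eta$ for some $\eta\in\mathcal K_{k-1}$. If $\sigma''$ has positive degree, this follows by induction. If it has degree zero, then the second equation and (1) give $\sigma''\in(g_1,\dots,g_{k-1})$, and the claim follows because $h_k\geq h_i$ for $i<k$. Now
$$t^{h_k}\sigma+\iota(\theta_k\wedge\eta)=t^{h_k}(\sigma'+g_k\eta).$$
The element $\sigma'+g_k\eta$ is a cycle of positive degree in $\mathcal K_{k-1}$. By induction, the right hand side is a boundary.

(3) Let $\mathfrak m=(v_1,\dots,v_n)$, and choose $N$ with $\mathfrak m^N\subset(\bar g_1,\dots,\bar g_n)$. Then $\mathfrak m^{jN}Q\subset t^{j\delta}Q$ for all $j$. So the $v_i$ act on $Q$ with eigenvalues in $\Lambda_+$. Moreover, the image in $Q$ of any series is the $t$-adic limit of the images of its polynomial truncations in $v$.

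Since $\Lambda$ is algebraically closed, the finite algebra $Q\otimes\Lambda$ is a product of local algebras $Q_p$, supported at points $p\in\Lambda_+^n$. The map $R\to Q_p$ is Taylor expansion at $p$. Hence $Q_p$ is a quotient of $\Lambda[[v-p]]/(g_1,\dots,g_n)$.

Conversely, let $p\in\Lambda_+^n$ be a common zero. Taylor expansion maps $Q\otimes\Lambda$ onto $\Lambda[[v-p]]/\big((g_1,\dots,g_n)+(v-p)^j\big)$ for every $j$. So $\Lambda[[v-p]]/(g_1,\dots,g_n)$ is finite dimensional and is a quotient of $Q_p$.
\end{proof}

\subsection{Removing the obstructions}

\begin{proposition}\label{normalform}
Let $\rho$ be an isolated solution of the leading equations. There is a function $W\in\C[[v]]\hot\Lambda_+$, with $W(v)\equiv W^{<\kappa}(\rho e^v)$ modulo $t^\kappa$, such that $\alpha_\rho$ is gauge equivalent to $\Psi_*W$.
\end{proposition}

\begin{proof}
Write $\Pi=\Phi_*\alpha_\rho$ as a finite sum
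$$\Pi=W+\Pi_2+\Pi_4+\cdots,\qquad W\in\p^0\hot\Lambda_+,\quad\Pi_j\in\p^j\hot\Lambda_+.$$
It satisfies $[\Pi,\Pi]=0$.

Modulo $t^\kappa$, the element $\alpha_\rho$ has components only in degrees $j\leq0$, because $J$ is positive below $\kappa$. On such inputs $\Phi_r$ takes values in degrees at most $2-2r$, and $\p$ vanishes in negative degrees. So modulo $t^\kappa$, only $\Phi_1$ applied to the Maslov index two terms contributes. By Theorem \ref{foundations}(2),
\begin{equation}\label{smallterms}
W(v)\equiv W^{<\kappa}(\rho e^v),\qquad\Pi_j\equiv0\ \text{ for }j\geq2,\qquad\text{modulo }t^\kappa.
\end{equation}
Since $h_i<\kappa$, it follows from \eqref{leading} that $\partial W/\partial v_i=t^{h_i}g_i$, where $g_i\in R$ reduces to $\bar g_i=f_i(\rho e^v)$. The solution $\rho$ is isolated, so the $\bar g_i$ form a system of parameters of colength $\mult(\rho)$. Thus Lemma \ref{koszul} applies, with $\iota=\pm[W,\cdot]$.

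Let $j\geq2$ be the least degree with $\Pi_j\neq0$. The component of degree $j-1$ of $[\Pi,\Pi]=0$ reads $[W,\Pi_j]=0$. By \eqref{smallterms} and Lemma \ref{koszul}(2), there is an element
$$\xi\in t^{\kappa-h_n}\big(R\otimes\textstyle\bigwedge^{j+1}V\big)\qquad\text{with}\qquad[\xi,W]=-\Pi_j.$$
As $\kappa>h_n$, this element has positive valuation and defines a gauge transformation. Consider
$$e^{\mathrm{ad}\,\xi}\,\Pi=\Pi+[\xi,\Pi]+\tfrac12[\xi,[\xi,\Pi]]+\cdots.$$
The term $[\xi,W]$ cancels $\Pi_j$. Every other new term is an iterated bracket of $\xi$ with some $\Pi_{j'}$, where $j'\geq j$. It is therefore divisible by $t^\kappa$ and has degree at least $2j$. So the new Maurer-Cartan element has the same function part $W$, still satisfies \eqref{smallterms}, and has no components in degrees $2,\dots,j$. Polyvector fields have degree at most $n$, so after finitely many steps we find that $\Pi$ is gauge equivalent to $W$.

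Finally, $\Phi_*\Psi_*W=W$. Indeed, the linear term of $\Phi\circ\Psi$ is the identity, and its higher terms take functions to negative degrees. So $\Phi_*\alpha_\rho$ and $\Phi_*\Psi_*W$ are gauge equivalent. Since $\Phi_*$ is injective on gauge classes, so are $\alpha_\rho$ and $\Psi_*W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branes}]
Take $W$ from Proposition \ref{normalform}. Part (1) is Lemma \ref{koszul}(1) and (3).

By gauge invariance, we may prove (2) and (3) for the $A_\infty$-structure $(m_k)$ defined by $\Psi_*W$. The $r$-th term of $\Psi_*W$ lies in $\g^{2-2r}\hot\Lambda_+$, so this structure differs from the exterior product by cochains of degrees $j\leq0$. On inputs from $V$, the cochains of negative degree vanish. Therefore
\begin{equation}\label{potentialformula}
\sum_km_k(v,\dots,v)=\Phi_1\Psi_1(W)(v)\cdot1=W(v)\cdot1.
\end{equation}
Thus every $p\in V\otimes\Lambda_+$ is a weak bounding cochain with potential value $W(p)$.

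Deform the structure by $p$, and discard the curvature, which is a multiple of the unit. Inserting elements of $V$ does not change the degree of a cochain, and it does not change the exterior product, which is graded commutative. So the deformed structure $(m_k^p)$ again differs from the exterior product by cochains of degrees $j\leq0$. By \eqref{potentialformula}, its potential is $W(p+v)-W(p)$.

Suppose that $p$ is critical. Then $m_1^p$ vanishes on $V$. It is a derivation of the product $m_2^p$, for which $V$ generates the algebra, so $m_1^p=0$. Part (2) now follows from Theorem \ref{mf}.

For (3), the differential on the morphism space from $p$ to $p'$ is
$$a\mapsto\pm(p-p')\wedge a+(\text{terms of degree less than }\deg a).$$
The first term is an exact differential over $\Lambda$. So the top degree component of any cycle can be removed by subtracting a boundary, and by descending induction the complex is acyclic.
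\end{proof}

\section{Generation for the Fukaya category}\label{generationsection}

We keep the hypotheses of section \ref{mcsection}. Let $\rho$ run over the isolated solutions of the leading equations, and let $W_\rho$ be the series given by Theorem \ref{branes}.

\begin{theorem}\label{generation}
There is a surjective ring homomorphism
$$QH^*(X;\Lambda)\to\prod_{(\rho,p)}\Jac_p.$$
If $\sum_\rho\mult(\rho)\geq\dim H^*(X;\C)$, then it is an isomorphism, the branes $L_p$ split-generate the Fukaya category of $X$, and
$$D^\pi\Fuk(X)_w\simeq\bigoplus_{(\rho,p):\,W_\rho(p)=w}\MF_p.$$
\end{theorem}

\begin{proof}
Let $\mathcal L_w$ be the full subcategory on the branes $L_p$ with potential value $w$. We claim that distinct objects of $\mathcal L_w$ are orthogonal. For equal local systems this is Theorem \ref{branes}(3). For local systems $\rho\neq\rho'$, the Floer complex reduces modulo $\Lambda_+$ to the cochain complex of the torus with coefficients in $\rho'/\rho$. That complex is acyclic, so the Floer complex is acyclic as well.

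By Theorems \ref{branes}(2) and \ref{mf}, the split-closed derived category of $\mathcal L_w$ is therefore the direct sum of the corresponding categories $\MF_p$. It follows that
$$\prod_wHH^*(\mathcal L_w)\cong\prod_{(\rho,p)}\Jac_p,\qquad\dim\bigoplus_wHH_*(\mathcal L_w)=\sum_\rho\mult(\rho),$$
and that the Mukai pairing is non-degenerate.

By the Cardy relation in Theorem \ref{afooo}, $OC$ is injective. Its dual $CO$ is then surjective, which is the first claim. Under the numerical hypothesis $CO$ must be bijective, and the last sentence of Theorem \ref{afooo} gives split-generation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\tau$ from Lemma \ref{formlemma}, and take $J$, $C$ and $\kappa=2(K-C)$ from section \ref{disksection}. Choose a basis of $H^1(L;\C)$ adapted to the product $L_B\times L_F$. By Proposition \ref{lowenergy}, the derivatives in the fiber and base directions are
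$$\partial_yW^{<\kappa}=t\,\big(\partial_yW_F+t^{K-1}\partial_yW_B\big),\qquad\partial_xW^{<\kappa}=t^K\,\partial_xW_B.$$
Since $1<K<\kappa$, condition \eqref{leading} holds with each $h_i$ equal to $1$ or $K$, and the leading equations are \eqref{leadingintro}. Now apply Theorems \ref{branes} and \ref{generation}. A Lagrangian that supports a brane with non-zero Floer cohomology is not displaceable \cite{FOOO1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toriccor}]
Let $L_B$ be the monotone toric fiber. Let $L_F$ be the monotone toric fiber or the monotone Gelfand-Cetlin torus, according to the case. Condition (1) of Definition \ref{abeliandef} then holds, and Lemma \ref{toriclemma} gives the other two. It remains to count solutions.

Let $Y$ be a toric Fano manifold with rays $\nu_i$, and let $c_i\in\C^\times$ be arbitrary. The Newton polytope of $\sum c_ix^{\nu_i}$ contains the origin in its interior, and the vertices of each facet form a lattice basis. So this polynomial is non-degenerate in the sense of Kouchnirenko \cite{Kou}. Its critical points are isolated, and their Milnor numbers add up to the number of maximal cones, which is $\dim H^*(Y)$.

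This applies to $W_B(\,\cdot\,;y)$ for every $y$, and to $W_F$ when $F$ is toric. For $F=Gr(k,r)$ with $r$ prime, Castronovo \cite{Cas} shows that all $\binom rk$ critical points of the Marsh-Rietsch potential lie in the chart of the Gelfand-Cetlin torus. They are non-degenerate. A change of spin structure only changes the signs of some variables. In both cases, the Milnor numbers of $W_F$ add up to $\dim H^*(F)$.

It follows that every solution $(x_0,y_0)$ of \eqref{leadingintro} is isolated. The completed local ring of the locus $\partial_xW_B=0$ at this point is a complete intersection, and it is finite over the completed local ring of the $y$-torus. It is therefore free over that ring, of rank equal to the Milnor number of $W_B(\,\cdot\,;y_0)$ at $x_0$. So $\mult(x_0,y_0)$ is the product of this number and the Milnor number of $W_F$ at $y_0$. Summing, we get
$$\sum_\rho\mult(\rho)=\dim H^*(B)\cdot\dim H^*(F)\geq\dim H^*(E),$$
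where the inequality comes from the Leray-Serre spectral sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{projective}]
The structure group is $PU(r)$, so Corollary \ref{toriccor} applies. We compute the twisting $\gamma$.

By Lemma \ref{toriclemma}(2), a vector bundle on $B$ is determined over $U$ by its rank and first Chern class. Thus
$$\mathcal V|_U\cong\mathcal O\big(\textstyle\sum a_iD_i\big)\oplus\C^{r-1}.$$
Trivialize the line bundle near $L_B$ by its canonical meromorphic section. Let $y_j$ be the holonomy around the loop in $L_F$ that rotates the $j$-th homogeneous coordinate. Then $y_1\cdots y_r=1$ and $W_F=\sum y_j$.

On the disk that meets $D_i$, the canonical section has order $a_i$. A nowhere vanishing section over this disk therefore winds $-a_i$ times along the boundary, relative to the canonical one. So $y^{\gamma}=y_1^{-a_i}$, which gives the stated potential. The critical points of $W_F$ are the points $y_1=\dots=y_r=\zeta$ with $\zeta^r=1$, and they are non-degenerate.

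For $B=\CP^\ell$ and $c_1(\mathcal V)=a$, we get
$$W_B=x_1+\dots+x_\ell+\frac{\zeta^{-a}}{x_1\cdots x_\ell},$$
which has $\ell+1$ non-degenerate critical points. All $r(\ell+1)$ solutions thus have multiplicity one. Each $\Jac_p$ is $\Lambda$, and each $\MF_p$ is the category of matrix factorizations of a non-degenerate quadratic form in $\ell+r-1$ variables. This is the derived category of its Clifford algebra.
\end{proof}

\section{Invariance of the data}\label{invariancesection}

We chose a particular $\tau$ in Lemma \ref{formlemma}. Let $\tau'$ be any other form as in \eqref{wcf}. The forms $(1-s)\tau+s\tau'$ are cohomologous and agree on the fibers. After adding $K\pi^*\omega_B$ with $K$ large, they are all symplectic. By Moser's theorem, Theorem \ref{main} holds for $\tau'$ and all sufficiently large $K$, with $L$ replaced by an isotopic torus.

The series $W_\rho$ depend on choices beyond the order displayed in Theorem \ref{main}. In the situation of Theorem \ref{main}(2), the algebras $\Jac_p$ do not, since they are the local factors of $QH^*(E;\Lambda)$. In that situation we can also say exactly which local systems on $L$ are Floer theoretically non-trivial.

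\begin{proposition}
Under the hypothesis of Theorem \ref{main}(2), a local system $\rho$ on $L$ admits a weak bounding cochain with non-zero Floer cohomology if and only if it is an isolated solution of \eqref{leadingintro}.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{main}(1). A brane with any other local system is orthogonal to every $L_p$ with the same potential value, as in the proof of Theorem \ref{generation}. These branes split-generate, so it is a zero object.
\end{proof}

We close with what is not proved here. We do not treat arbitrary Mori fibrations: our generators are tori, the base is monotone, and condition (3) of Definition \ref{abeliandef} is a real hypothesis over a general base. Without it, disks of non-positive Maslov index may occur at area about $K$ or slightly below. The gauge transformation in Proposition \ref{normalform} then need not have positive valuation. We also determine $W_\rho$ only modulo $t^{2(K-C)}$. This suffices to identify the category when the solutions of \eqref{leadingintro} are non-degenerate. In the degenerate case, generation still holds, but the higher order terms decide how a multiple solution splits into critical points.

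\end{document}
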